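\documentclass[12pt]{article}

\usepackage{amsthm, amsmath, amssymb}
\usepackage{enumerate}
\usepackage{thmtools, thm-restate}
\usepackage[colorlinks]{hyperref}

\declaretheorem[numberwithin=section]{theorem}
\declaretheorem[numberlike=theorem]{lemma}
\declaretheorem[numberlike=theorem]{corollary}
\declaretheorem[numberlike=theorem]{proposition}
\newtheoremstyle{parentheses}{\topsep}{\topsep}{\itshape}{}{}{}{ }{\thmnumber{(#2)}}
\theoremstyle{parentheses}
\newtheorem{claim}{}
\makeatletter\@addtoreset{claim}{theorem}\makeatother

\newcommand{\del}{\backslash}
\DeclareMathOperator{\si}{si}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\GF}{GF}
\DeclareMathOperator{\AG}{AG}
\newcommand{\F}{\mathbb{F}}
\newcommand{\defn}[1]{\textbf{#1}}

\title{The structure of matroids with a modular 4-point line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

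\begin{abstract}
Kapadia showed that a $3$-connected matroid with a modular $4$-point line is
ternary or quaternary unless it has an $F_7$-minor together with an $F_7^-$- or
$(F_7^-)^*$-minor. We determine the quaternary matroids that arise: they are
built from sixth-root-of-unity matroids by attaching binary matroids along
triangles. In the exceptional case we find both an $F_7$-minor and an
$F_7^-$-minor, each using three points of the line, which answers a question of
Kapadia. We also prove his conjecture on the vertically $4$-connected case.
\end{abstract}

\section{Introduction}

A set $X$ of elements of a matroid is \defn{modular} when the equation
\[ r(X) + r(F) = r(X \cup F) + r(X \cap F) \]
holds for all flats $F$. One small modular set can control the whole of a
sufficiently connected matroid. The first instance of this comes from Seymour's
work on non-binary matroids; a derivation is given in \cite[Theorem 6.3]{GGW}.

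\begin{theorem}[Seymour, \cite{Seymour:nonbinary}] \label{thm:seymour}
If a $3$-connected matroid has a modular triangle, then it is binary.
\end{theorem}

Geelen and Kapadia \cite{GK} proved that, in a vertically $4$-connected matroid,
every representation over a finite field of a modular restriction of rank at
least three extends to the whole matroid. Nothing so simple holds for lines. For
lines with four points, the best previous result that we know of is the
following, where $F_7$ is the Fano matroid and $F_7^-$ is the non-Fano matroid.

\begin{theorem}[Kapadia, \cite{Kapadia}] \label{thm:kapadia}
Let $M$ be a $3$-connected matroid that has a modular $4$-point line and is
neither ternary nor quaternary. Then $F_7$ is a minor of $M$, and so is at least
one of $F_7^-$ and $(F_7^-)^*$.
\end{theorem}

Kapadia asked whether $(F_7^-)^*$ can be dropped from this statement. His theorem
also leaves open which quaternary matroids have a modular $4$-point line. We
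settle both matters.

A \defn{sixth-root-of-unity} matroid is one that is both ternary and quaternary
(see \cite{Whittle}). Let $N$ be a matroid with a distinguished line $L$, and let
$B$ be a simple binary matroid whose ground set meets that of $N$ in a common
triangle $T$. A \defn{binary attachment} replaces $N$ by $P_T(B,N) \del Z$ for
some $Z \subseteq T \setminus L$, where $P_T$ denotes the generalized parallel
connection across $T$ (see \cite{Brylawski} or \cite[Section 11.4]{Oxley}). A
minor \defn{uses} the elements of its ground set. We prove the following.

\begin{restatable}{theorem}{maintheorem} \label{thm:main}
Let $M$ be a $3$-connected matroid with a modular $4$-point line $L$. Then at
least one of the following holds:
\begin{enumerate}[(i)]
\item $M$ is ternary;
\item $M$ is obtained from a $3$-connected sixth-root-of-unity matroid that has
  $L$ as a line by a possibly empty sequence of binary attachments;
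\item $M$ has an $F_7$-minor and an $F_7^-$-minor, each of which uses three
  elements of $L$.
\end{enumerate}
Moreover, (ii) holds if and only if $M$ is quaternary.
\end{restatable}

Every $4$-point line of a ternary matroid is modular. Binary attachments keep $L$
modular, because $N$ is a modular restriction of $P_T(B,N)$. No matroid in
outcome (iii) is representable. Hence (i) and (ii) describe exactly the
$3$-connected representable matroids with a modular $4$-point line.

With more connectivity, outcome (ii) collapses. The next theorem proves
\cite[Conjecture 1.4]{Kapadia}, with a stronger third outcome than was
conjectured.

\begin{restatable}{theorem}{verticaltheorem} \label{thm:vertical}
Let $M$ be a simple, vertically $4$-connected matroid with a modular $4$-point
line $L$. Then at least one of the following holds:
\begin{enumerate}[(i)]
\item $M$ is ternary;
\item $M \del x$ is binary for some $x \in L$;
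\item $M$ has an $F_7$-minor and an $F_7^-$-minor, each of which uses three
  elements of $L$.
\end{enumerate}
\end{restatable}

The examples of Section~\ref{sec:examples} rule out three further
strengthenings. First, sixth-root-of-unity matroids cannot be replaced by
near-regular matroids in Theorem~\ref{thm:main}. Second, outcome (iii) of
Theorem~\ref{thm:vertical} does occur, and $M$ can remain non-representable after
all of $L$ is deleted. Third, the analogues of Theorem~\ref{thm:vertical} for
$5$- and $6$-point lines, raised as a possibility in \cite{Kapadia}, are false at
every level of vertical connectivity.

Our proof builds on several lemmas from \cite{Kapadia}, which we state in
Section~\ref{sec:moving}. It uses a duality that keeps $L$ a line. This is a form
of the segment--cosegment exchange of Oxley, Semple, and Vertigan \cite{OSV}, and
Geelen and Kapadia \cite{GK} used the same device for planes. The way we carry a
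$3$-separation from a minor to the whole matroid in Section~\ref{sec:separation}
is modelled on Seymour's method in \cite{Seymour:regular}.

\section{Colours, duality, and quadrangles}

Terminology that we do not define is as in \cite{Oxley}. We abbreviate
$U \cup \{e\}$ and $U \setminus \{e\}$ to $U + e$ and $U - e$, and we write
$\sqcap(U,U') = r(U) + r(U') - r(U \cup U')$ and
$\lambda_M(U) = \sqcap(U, E(M) \setminus U)$.

Fix a $4$-element set $L$. An \defn{$L$-matroid} is a matroid $M$ such that
$M|L \cong U_{2,4}$, the set $L$ is modular, and the set
\[ E = E(M) \setminus L \]
is spanning. We reserve the letter $E$ for this set. Apart from $U_{2,4}$, every
$3$-connected matroid with $L$ as a modular line is an $L$-matroid.

The modularity of $L$ is equivalent to the statement that each $U \subseteq E$
with $\sqcap(U,L) = 1$ spans an element of $L$. That element is unique, and we
call it the \defn{colour} of $U$. A \defn{slice} is an independent set
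$A \subseteq E$ that spans a hyperplane not containing $L$, and an
\defn{$x$-slice} is a slice of colour $x$. Every independent set of colour $x$
extends to an $x$-slice. We call $x \in L$ \defn{active} if there is an
$x$-slice.

An \defn{$L$-minor} of $M$ is a minor that is an $L$-matroid. Equivalently, it
has the form $M / S \del D$, where $S$ and $D$ are disjoint subsets of $E$, the
set $S$ is independent in $M/L$, and $E \setminus D$ spans $M$. A subset $A$ of
$E \setminus (S \cup D)$ is an $x$-slice of this minor exactly when $A \cup S$ is
an $x$-slice of $M$.

\begin{lemma} \label{lem:conn}
Let $M$ be an $L$-matroid with $\lambda_M(U) \geq \min\{|U|,2\}$ for all
$U \subseteq E$. Then $\si(M)$ is $3$-connected. If $x \in L$ is not active, then
$M \del x$ is binary.
\end{lemma}

\begin{proof}
The set $E$ contains no loop, coloop, or parallel pair. Let $N$ be $\si(M)$ or,
for an inactive $x$, let it be $\si(M \del x)$. In each case we simplify by
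deleting $E \cap \cl(L)$. Suppose that $(P,P')$ is a $k$-separation of $N$ with
$k \leq 2$, labelled so that $|P' \cap L| \geq 2$. Then
$\lambda_M(P \setminus L) \leq \lambda_N(P) < k$, so $|P \setminus L| \leq 1$.
Hence $P'$ is spanning and $r(P) < k \leq |P|$, which is impossible as $N$ is
simple. So $N$ is $3$-connected. If $x$ is not active then $L - x$ is modular in
$M \del x$, and Theorem~\ref{thm:seymour} applies.
\end{proof}

For $Y \subseteq L$, let $Y^\circ$ be $L$, $Y$, or $\emptyset$ according as
$r(Y)$ is $0$, $1$, or $2$. Given an $L$-matroid $M$, we define, for
$U \subseteq E$ and $Y \subseteq L$,
\[ r^\dagger(U \cup Y) = |U| + r(Y) + r((E \setminus U) \cup Y^\circ) - r(M). \]

\begin{lemma} \label{lem:dual}
The function $r^\dagger$ is the rank function of an $L$-matroid $M^\dagger$, and
$M^{\dagger\dagger} = M$. Furthermore,
\begin{enumerate}[(a)]
\item $A$ is an $x$-slice of $M$ if and only if $E \setminus A$ is an $x$-slice
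  of $M^\dagger$;
\item $(M/S \del D)^\dagger = M^\dagger / D \del S$ for each $L$-minor
  $M/S \del D$ written as above;
\item $\lambda_{M^\dagger}(U) = \lambda_M(U)$ for all $U \subseteq E$;
\item $M^\dagger \del L = (M/L)^*$; and
\item for distinct $x,y \in L$, the matroid $M^\dagger | (E + x)$ is the dual of
  $(M/x)|(E+y)$, with $y$ renamed $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $r^\dagger(\emptyset) = 0$, and adding an element to a set raises
$r^\dagger$ by $0$ or $1$. On the lattice of flats of $M|L$, the function $r$ is
modular and $Y \mapsto Y^\circ$ is an involution that interchanges meets and
joins. So the submodular inequality for $r^\dagger$ follows from that for $r$
when both sets meet $L$ in flats of $M|L$. It follows in general by monotonicity,
since replacing $Y$ by its closure in $M|L$ does not change
$r^\dagger(U \cup Y)$. Thus $M^\dagger$ is a matroid. It satisfies
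$M^\dagger|L = M|L$ and $r^\dagger(E) = r(M^\dagger) = |E| + 2 - r(M)$.

For $U \subseteq E$ the definition gives
$\sqcap_{M^\dagger}(U,L) = 2 - \sqcap_M(E \setminus U, L)$. When both sides equal
$1$, it also shows that $x \in L$ is spanned by $U$ in $M^\dagger$ if and only if
it is spanned by $E \setminus U$ in $M$. Hence $L$ is modular in $M^\dagger$. The
other assertions follow by substitution in the formula for $r^\dagger$.
\end{proof}

From now on, the phrase ``by duality'' refers to $M^\dagger$.

A \defn{quadrangle} of an $L$-matroid $M$ is a partition $(S,X,D)$ of $E$ such
that $S$ is independent in $M/L$, $|S| = r(M) - 3$, and $X$ is a $4$-element
circuit of $M/S$ disjoint from $\cl(S \cup L)$. We sometimes omit $D$ and write
$(S,X)$. In the rank-$3$ $L$-minor $M/S \del D$, each of the six pairs in $X$ has
a colour, and pairs that meet have different colours. There are therefore two
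possibilities.
\begin{itemize}
\item Complementary pairs always have the same colour. Then exactly one colour
  $x$ is \defn{missing}, and $M/S \del (D+x) \cong F_7$. We call the quadrangle
  \defn{Fano}.
\item Two colours occur twice each and two occur once each. Deleting one of the
  latter from $M/S \del D$ gives $F_7^-$. We call the quadrangle
  \defn{non-Fano}.
\end{itemize}
Conversely, suppose that an $F_7$- or $F_7^-$-minor uses three elements of $L$.
These form a triangle of the minor, whose complement is a circuit, and the fourth
element of $L$ must have been deleted. Thus $M$ has a Fano (respectively,
non-Fano) quadrangle if and only if it has an $F_7$-minor (respectively,
$F_7^-$-minor) that uses three elements of $L$.

A quadrangle of an $L$-minor of $M$ gives a quadrangle of $M$ with the same set
$X$ and the same colours. By Lemma~\ref{lem:dual}, if $(S,X,D)$ is a quadrangle
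of $M$, then $(D,X,S)$ is a quadrangle of $M^\dagger$ of the same type and with
the same set of colours. Part (a) of the next lemma is essentially
\cite[Lemma 5.3]{Kapadia}.

\begin{lemma} \label{lem:swap}
Let $(S,X,D)$ be a Fano quadrangle of an $L$-matroid $M$.
\begin{enumerate}[(a)]
\item Each $d \in D \setminus \cl(S \cup L)$ is parallel in $M/S$ to some
  $f \in X$.
\item Each $s \in S$ that is not a coloop of $M|(S \cup X)$ is in series in
  $M \del D$ with some $f \in X$.
\end{enumerate}
In both cases, interchanging the two elements gives a Fano quadrangle with the
same missing colour.
\end{lemma}

\begin{proof}
Suppose that (a) fails, and work in $M/S$. Any two of the six lines spanned by
pairs in $X$ meet in an element of $X \cup L$, so $d$ is on at most one of them.
Choose distinct $f,g \in X$ that are not on such a line with $d$. Then $\{d,f\}$
and $\{d,g\}$ both have the missing colour. Hence so does $\{f,g\}$, a
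contradiction. Part (b) follows by duality, and the last assertion is immediate.
\end{proof}

\section{Moving a minor onto the line} \label{sec:moving}

In this section we show that quadrangles detect whether a $3$-connected
$L$-matroid is ternary and whether it is quaternary. We start with the known
results that we need. Here $P_6$ is the simple rank-$3$ matroid with six elements
and one triangle. Of $P_8''$ we need only that it has no $4$-point line, and of
$S(5,6,12)$ only that it has rank six and no circuit with fewer than six
elements.

\begin{theorem} \label{thm:known}
Let $M$ be a $3$-connected matroid.
\begin{enumerate}[(a)]
\item {\rm (Bixby, \cite{Bixby}; Seymour, \cite{Seymour:ternary})} If $M$ is not
  ternary, then it has a $U_{2,5}$-, $U_{3,5}$-, $F_7$-, or $F_7^*$-minor.
\item {\rm (Oxley, \cite[Proposition 12.2.15]{Oxley})} If $M$ has a
  $U_{3,5}$-minor and corank at least three, then it has a $U_{2,5}$-minor.
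\item {\rm (Geelen, Oxley, Vertigan, Whittle, \cite{GOVW})} If $M$ is not
  quaternary, then it has a $U_{2,6}$-, $U_{4,6}$-, $P_6$-, $F_7^-$-, or
  $(F_7^-)^*$-minor, or it is isomorphic to $P_8''$ or to a minor of $S(5,6,12)$
  of rank at least four.
\end{enumerate}
\end{theorem}

\begin{lemma}[Kapadia, {\cite[Lemmas 3.1, 4.1, 5.4, 5.5, 5.7]{Kapadia}}]
\label{lem:kapadia}
Let $M$ be a $3$-connected matroid with a modular $4$-point line $L$.
\begin{enumerate}[(a)]
\item For each simple $3$-connected minor $K$ of $M$, there are a $3$-connected
  minor $M'$ of $M$ and a minor $J \cong K$ of $M'$ such that $M'|L = M|L$ and
  $E(M') = L \cup E(J)$.
\item If $M$ has a $U_{2,5}$-minor, then some $F_7$-minor of $M$ uses three
  elements of $L$.
\item $M$ has no $U_{2,6}$- or $U_{4,6}$-minor, and if it has a $P_6$-minor then
  it has an $F_7^-$-minor.
\end{enumerate}
\end{lemma}

An $L$-matroid has corank at least four. So a $3$-connected $L$-matroid with no
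Fano quadrangle has no $U_{2,5}$- or $U_{3,5}$-minor.

We first deal with minors that are spanning restrictions. In the next two proofs,
$J$ denotes both the restriction and its ground set. After replacing elements of
$J$ by parallel elements of $L$, we may assume that $M|(J \cup L)$ is simple. We
identify the set $J$ with the ground set of $F_7$ in the natural way, and we call
the seven triangles of $F_7$ the \defn{Fano lines}.

\begin{lemma} \label{lem:fanorestriction}
Let $M$ be an $L$-matroid with no $U_{2,5}$- or $U_{3,5}$-minor. If $M$ has a
spanning restriction $J$ isomorphic to $F_7$ or $F_7^*$, then $M$ has a Fano
quadrangle.
\end{lemma}

\begin{proof}
If $J \cong F_7$, then an element $y \in L \setminus J$ is on at most one line of
$J$, so $M/y$ has a $U_{2,5}$-restriction. Hence $J \cong F_7^*$. Its circuits
are the complements of the Fano lines, and its hyperplanes are its circuits and
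the Fano lines. An \defn{$s$-pair} is a pair that forms a Fano line with $s$. An
\defn{$s$-tip} is an element of $L \setminus J$ spanned by each of the three
$s$-pairs.

\begin{claim} \label{clm:tip}
If $y \in L \setminus J$ is spanned by one $s$-pair, then it is an $s$-tip.
\end{claim}

Let the $s$-pairs be $\{f,f'\}$, $\{g,g'\}$, $\{h,h'\}$, with
$y \in \cl(\{f,f'\})$. They are the $2$-point lines of $J/s \cong M(K_4)$, and in
$M/s$ the element $y$ is a third point on the first of them. Two of $f,g,g',h,h'$
are parallel in $M/\{s,y\}$. Since each $3$-point line of $J/s$ contains $f$ or
$f'$, we may assume that these two are $g$ and $g'$. Then $y$ is on the distinct
planes spanned by $\{s,g,g'\}$ and $\{f,f',g,g'\}$, so $y \in \cl(\{g,g'\})$. Now
$y$ is on the distinct planes spanned by $\{f,f',h,h'\}$ and $\{g,g',h,h'\}$, so
$y \in \cl(\{h,h'\})$. This proves (\ref{clm:tip}).
\medskip

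As $|J \cap L| \leq 2$, some circuit $Z$ of $J$ is disjoint from $L$. It spans an
element $t \in L \setminus J$. Since $M|(Z+t) \not\cong U_{3,5}$, it follows from
(\ref{clm:tip}) that $t$ is an $s$-tip for some $s$. Name the $s$-pairs as above.
A transversal of these pairs cannot span $t$, since it would then span $J$. So
each of the four circuits of $J$ through $s$ spans an element of $L - t$, and two
of them span the same element $y$. We may assume that these two circuits meet in
$\{s,f\}$, so $y \in \cl(\{s,f\})$.

Suppose that $y = s$. Then $J \cap L = \{s\}$, and the eight transversals of the
$s$-pairs are slices. Four of them have colour $s$. The other four are Fano lines
and have colours in $L \setminus \{s,t\}$, so two of them have the same colour.
We may assume that these two contain $h$. In $M/h$, the circuit $\{f,f',g,g'\}$
has two complementary pairs of colour $t$, two of colour $s$, and two of a third
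colour. This gives a Fano quadrangle.

Otherwise, let $X = \{g,g',h,h'\}$. If $y = f$, then $f' \in \cl(\{f,t\})$ is in
$L$, and $(\{s\},X)$ is a Fano quadrangle with colours $f$, $f'$, and $t$. In the
remaining case $y \notin J$, so $y$ is an $f'$-tip. Then $X$ spans both $t$ and
$y$, and so it spans $L$. No element of $X$ is in $L$, as otherwise its $s$-pair
and its $f'$-pair would both be contained in $L$. Hence each pair in $X$ spans an
element of $L \setminus J$, and by (\ref{clm:tip}) complementary pairs span the
same element. Again $(\{s\},X)$ is a Fano quadrangle.
\end{proof}

\begin{lemma} \label{lem:nonfanorestriction}
If an $L$-matroid $M$ has a spanning restriction $J$ isomorphic to $F_7^-$ or
$(F_7^-)^*$, then $M$ has a non-Fano quadrangle.
\end{lemma}

\begin{proof}
Suppose that every quadrangle is Fano. If $J \cong F_7^-$, let $X$ be the
complement of a Fano line that contains $J \cap L$. Then $(\emptyset,X)$ is a
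quadrangle, and $J \subseteq X \cup L$ by Lemma~\ref{lem:swap}. As
$J \not\cong F_7$, the missing colour belongs to $J$. It lies in at most one
triangle of $J$, whereas each element of $F_7^-$ lies in at least two.

So $J \cong (F_7^-)^*$. Let $\ell_0$ be the Fano line that is relaxed in $F_7^-$.
The $4$-element circuits of $J$ are the complements of the other six Fano lines,
and there are no smaller circuits. For $s \in J \setminus L$, let
$H_s = J \cap \cl(L + s)$. The distinct sets $H_s \setminus L$ partition
$J \setminus L$.

\begin{claim} \label{clm:planes}
Each $H_s$ is a $4$-element circuit, or a $3$-element subset of
$J \setminus \ell_0$, or a Fano line with $H_s \setminus L \subseteq \ell_0$.
\end{claim}

A proper flat of $J$ that is not contained in a Fano line is of one of the first
two kinds. Suppose then that $H_s$ is contained in a Fano line $\ell$. The set
$J \setminus \ell$ is a circuit of $J/s$, so $(\{s\}, J \setminus \ell)$ is a
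quadrangle. Since $J/s$ is simple, Lemma~\ref{lem:swap} gives $H_s = \ell$. Each
colour occurs an even number of times in a Fano quadrangle, so $J/s$ has an even
number of triangles. If $s \notin \ell_0$ it has three, so $s \in \ell_0$. The
same applies to every element of $H_s \setminus L$, which proves
(\ref{clm:planes}).
\medskip

If $J \cap L = \emptyset$, then the partition consists of a $4$-element circuit
and its complement. The latter is a Fano line other than $\ell_0$, contrary to
(\ref{clm:planes}).

If $|J \cap L| = 1$, then distinct sets $H_s$ share exactly one element. Any two
$4$-element circuits share two elements, so there are three sets $H_s$, each of
size three. But at most one of them is contained in $J \setminus \ell_0$, and any
other must equal $\ell_0$.

Hence $J \cap L$ is a pair $\{h,h'\}$. Let $\{s,h,h'\}$, $\{s,f,f'\}$, and
$\{s,g,g'\}$ be the Fano lines through the appropriate element $s$. By
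(\ref{clm:planes}), $H_s = \{s,h,h'\}$ and $s \in \ell_0$. So exactly two of
\[ \{f,f',h,h'\}, \qquad \{g,g',h,h'\}, \qquad \{f,f',g,g'\} \]
are dependent, and we may assume that the first is. Then $\{f,f'\}$ has a colour
$y$. The quadrangle $(\{s\},\{f,f',g,g'\})$ is Fano, so $\{s,g,g'\}$ also has
colour $y$. It follows that each of the second and third sets is dependent if and
only if $y \in \cl(\{g,g'\})$. This is a contradiction.
\end{proof}

\begin{proposition} \label{prop:transfer}
Let $M$ be a $3$-connected $L$-matroid and let $K \in \{F_7,F_7^-\}$. If $M$ has
a $K$- or $K^*$-minor, then it has a $K$-minor that uses three elements of $L$.
\end{proposition}

\begin{proof}
Let $M$ be a counterexample with $|E|$ minimum. Neither $M$ nor $M^\dagger$ has a
quadrangle of the type corresponding to $K$. By Lemmas~\ref{lem:conn} and
\ref{lem:dual}, $\si(M^\dagger)$ is $3$-connected. So, when $K = F_7$, neither
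$M$ nor $M^\dagger$ has a $U_{2,5}$- or $U_{3,5}$-minor. The last two lemmas now
give the following.

\begin{claim} \label{clm:norestriction}
No $L$-minor of $M$ or of $M^\dagger$ has $K$ or $K^*$ as a spanning restriction.
\end{claim}

By Lemma~\ref{lem:kapadia}(a) and minimality, $M$ has a minor $J$ isomorphic to
$K$ or $K^*$ with $E \subseteq E(J)$. As $J$ is simple, it is a spanning
restriction of $M$ or is one of $M/L$, $(M/x)|(E+y)$, and $(M/x)|E$, for some
distinct $x,y \in L$. Lemma~\ref{lem:dual} and (\ref{clm:norestriction}) exclude
all but the last. So $|E| = 7$, $J = (M/x)|E$, and $J^* = (M^\dagger/x)|E$. Hence
$\si(M^\dagger)$ is also a counterexample, and $M^\dagger$ is simple by
minimality. By duality we may assume that $J \cong K$.

Since $(M \del L)^* = M^\dagger/L$ has no loops, $M \del g$ is an $L$-minor for
each $g \in E$. Fix $y \in L - x$ and let $J^+ = (M/x)|(E+y)$. Applying
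Lemma~\ref{lem:dual}(e) to $M \del g$, we see from (\ref{clm:norestriction}) that
$J^+ \del g \not\cong K$ for all $g \in E$. In particular, $J^+$ is simple. If
$K = F_7$, then $J^+/y$ has a $U_{2,5}$-restriction, a contradiction. So
$K = F_7^-$.

Let $\{p,q,q'\}$ be the relaxed line of $J$. If $y$ is on no $3$-point line of
$J$, then it is on at most one line of $J$ and $J^+/y$ has a
$U_{2,6}$-restriction, contrary to Lemma~\ref{lem:kapadia}(c). So we may assume
that $y$ is on a line $\{p,f,f'\}$ of $J$. The only other line of $J$ that can
span $y$ is $\{q,q'\}$. It does not, since otherwise $J^+ \del p \cong F_7^-$.
Therefore $J^+ \del \{f,f'\} \cong P_6$. By Lemma~\ref{lem:kapadia}(a), $M$ has a
$3$-connected $L$-minor that has a $P_6$-minor and at most six elements outside
$L$. By Lemma~\ref{lem:kapadia}(c), it is a smaller counterexample.
\end{proof}

\begin{corollary} \label{cor:detect}
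A $3$-connected $L$-matroid is ternary if and only if it has no Fano quadrangle.
It is quaternary if and only if it has no non-Fano quadrangle.
\end{corollary}

\begin{proof}
The conditions are necessary because $F_7$ is not ternary and $F_7^-$ is not
quaternary. For sufficiency, combine Proposition~\ref{prop:transfer} with
Theorem~\ref{thm:known} and Lemma~\ref{lem:kapadia}, noting that a minor of
$S(5,6,12)$ of rank at least four has no triangle.
\end{proof}

\section{Quadrangles whose missing colour is active} \label{sec:cores}

A Fano quadrangle sees only three colours. In this section we find the minimal
ways in which the fourth colour can appear elsewhere.

A quadrangle $(S,X,D)$ of $M$ is \defn{tight} if $X$ is a circuit of $M$ and
$D \subseteq \cl(S \cup L)$. Duality interchanges these two conditions, and
together they give $\lambda_M(X) = 2$. A \defn{core} is an $L$-matroid with a
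tight Fano quadrangle $(S,X,D)$, whose missing colour we call $x$, such that one
of the following holds:
\begin{enumerate}[(C1)]
\item $S = \emptyset$, $D = \{d\}$, and $d$ is parallel to $x$;
\item $S = \{s\}$, $D = \emptyset$, and $X$ has colour $x$;
\item $S = \{s\}$, $D = \{d\}$, and $(D,X,S)$ is a Fano quadrangle whose missing
  colour is not $x$.
\end{enumerate}
Duality interchanges (C1) and (C2) and preserves (C3).

\begin{lemma} \label{lem:core}
Let $M$ be an $L$-matroid whose quadrangles are all Fano. If the missing colour
of some quadrangle is active, then some $L$-minor of $M$ is a core.
\end{lemma}

\begin{proof}
We may assume that no proper $L$-minor of $M$ satisfies the hypotheses. Let
$(S,X,D)$ be any quadrangle whose missing colour $x$ is active, and write
$L = \{a,b,c,x\}$. Note that $S \cup D \neq \emptyset$. Given an $x$-slice $A$,
we could delete an element of $D \setminus A$ or contract an element of
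$S \cap A$ without losing the hypotheses. This gives our first claim.

\begin{claim} \label{clm:minimal}
Every $x$-slice contains $D$ and is disjoint from $S$.
\end{claim}

We call an $x$-slice $A$ \defn{rigid} if $A + x$ is a circuit and
$\cl(A) \cap E = A$. These two conditions are interchanged when we pass to the
slice $E \setminus A$ of $M^\dagger$.

\begin{claim} \label{clm:nonrigid}
If an $x$-slice $A$ is not rigid, then $|A \cap X| \in \{1,3\}$, and $D \cup X'$
is an $x$-slice for every $X' \subseteq X$ with $|X'| = |A \cap X|$.
\end{claim}

By duality we may assume that $x \in \cl(A - f)$ for some $f \in A$. Then
$H = \cl((A - f) \cup L)$ is a hyperplane, and $A - f + g$ is an $x$-slice for
each $g \in E \setminus H$. By (\ref{clm:minimal}), $S \subseteq H$. Hence
$H = \cl(S \cup L)$, which is disjoint from $X$. So $A - f$ is disjoint from $X$,
and $A - f + g$ is an $x$-slice for every $g \in X$. Now (\ref{clm:minimal})
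gives $A - f = D$, which proves (\ref{clm:nonrigid}).
\medskip

Let $A$ be a rigid $x$-slice. For $i \in A$ and $e \in E \setminus A$, the set
$A - i$ is a basis of $M/L$, and $A - i + e$ is a slice whose colour $m(i,e)$
lies in $\{a,b,c\}$. We view $m$ as a matrix with rows indexed by $A$ and columns
by $E \setminus A$. Duality transposes it. A \defn{cross} consists of rows $i,i'$
and columns $e,e'$ such that
\[ m(i,e) = m(i',e') \notin \{m(i,e'), m(i',e)\}. \]

\begin{claim} \label{clm:matrix}
The matrix $m$ has no constant row or column. If $i,i',e,e'$ form a cross, then
$\{i,i',e,e'\} = X$ and $D \cup \{e,e'\}$ is an $x$-slice.
\end{claim}

Suppose that every entry of column $e$ is $y$. The set $A + y$ is a basis and
$e \in \cl(A - i + y)$ for all $i \in A$, so $e$ is parallel to $y$. This is
impossible, as $e \in S \cup X$. By duality no row is constant.

Given a cross, let $S' = A \setminus \{i,i'\}$ and $X' = \{i,i',e,e'\}$. In
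$M/S'$, the five pairs in $X'$ other than $\{e,e'\}$ are slices, and any two of
them that meet have different colours. So no element of $X'$ is spanned by $L$
in $M/S'$, and no three are collinear there. Thus $(S',X')$ is a quadrangle. It
is Fano, so $S' \cup \{e,e'\}$ is an $x$-slice. With (\ref{clm:minimal}), this
proves (\ref{clm:matrix}).

\begin{claim} \label{clm:cross}
The matrix $m$ has a cross.
\end{claim}

Suppose not. (Matrices without crosses are the totally tight game forms of
\cite{BGMP}, where the $3 \times 3$ pattern below also arises.) For each
$y \in \{a,b,c\}$, the sets $\{e : m(i,e) = y\}$ for $i \in A$ form a chain. As
no row is constant, some column $e_y$ has no entry $y$. Likewise some row $i_y$
has no entry $y$. These three rows and three columns are distinct, again because
none is constant. For $y \neq z$, the entry $m(i_y,e_z)$ is the third element of
$\{a,b,c\}$. As there is no cross, this third element also equals $m(i_y,e_y)$ or
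$m(i_z,e_z)$. So, after possibly interchanging the names $b$ and $c$, we have the
submatrix
\[ \bordermatrix{ & e_a & e_b & e_c \cr
   i_a & c & c & b \cr
   i_b & c & a & a \cr
   i_c & b & a & b }, \]
which is invariant under cyclic permutation of $a,b,c$.

Work in the rank-$4$ matroid $M/(A \setminus \{i_a,i_b,i_c\})$. The first row
shows that the plane spanned by $\{i_b,i_c,c\}$ contains $e_a$ and $e_b$ but not
$e_c$. The elements $e_a$ and $e_b$ are not parallel, since their columns differ.
So $\{e_a,e_b,e_c\}$ spans a second plane $P$. If $c \in P$, then $c$ is on both
planes and hence on the line through $e_a$ and $e_b$. Since column $e_a$ is not
constant, $e_a$ is not parallel to $c$, so $e_b \in \cl(\{e_a,c\})$. But then
$m(i_b,e_a) = c$ forces $m(i_b,e_b) = c$, which is false. So $c \notin P$, and by
symmetry $a,b \notin P$. Therefore $\{e_a,e_b,e_c\}$ has colour $x$. Now $M$ has
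two $x$-slices whose symmetric difference has six elements, contrary to
(\ref{clm:minimal}). This proves (\ref{clm:cross}).

\begin{claim} \label{clm:tight}
The quadrangle $(S,X,D)$ is tight.
\end{claim}

By (\ref{clm:nonrigid})--(\ref{clm:cross}), each element of $X$ is in some
$x$-slice and is outside another. If $(S,X,D)$ were not tight, then
Lemma~\ref{lem:swap} would give a quadrangle $(S',X',D')$ with missing colour $x$
and with an element of $X$ in $S' \cup D'$. This contradicts (\ref{clm:minimal})
for $(S',X',D')$, and so (\ref{clm:tight}) holds.
\medskip

Let $Z = S \cup D$, $N_1 = (M/X)|Z$, and $N_2 = (M/L)|Z$. By (\ref{clm:tight}),
$S$ is a common basis of $N_1$ and $N_2$, and $(S',X)$ is a quadrangle for every
common basis $S'$. Fix $f \in X$.

Suppose that some $s \in S$ is a coloop of $N_1$. Then $(S - s) \cup (X - f)$
spans a hyperplane that contains $E - s$, and hence contains an $x$-slice. So
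this set is itself an $x$-slice. By (\ref{clm:minimal}), $S = \{s\}$ and
$D = \emptyset$, and (C2) holds. By duality, (C1) holds if some $d \in D$ is a
loop of $N_2$. We may assume that neither happens.

Form the exchange digraph on $Z$, as in matroid intersection. For $s \in S$ and
$d \in D$, it has an arc from $d$ to $s$ if $S - s + d$ is a basis of $N_1$, and
an arc from $s$ to $d$ if $S - s + d$ is a basis of $N_2$. Some arc enters each
vertex, so there is a directed cycle. Let $s_1,d_1,\ldots,s_n,d_n$ be a shortest
one. It has no chords, so replacing $s_1,\ldots,s_n$ in $S$ by $d_1,\ldots,d_n$
gives a common basis $S'$.

The set $S'$ meets $D$, and so meets every $x$-slice. Hence the missing colour
$x'$ of $(S',X)$ is not $x$, since otherwise (\ref{clm:minimal}) would fail for
that quadrangle. Thus some $x$-slice consists of $S'$ and two elements of $X$,
and (\ref{clm:minimal}) gives $S' = D$. So the cycle passes through all of $Z$.
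If $n = 1$ then (C3) holds, and we may assume that $n \geq 2$.

As the cycle has no chords, $\{s_j,d_j\}$ is a parallel pair of $M/L$ and
$\{d_j,s_{j+1}\}$ is a parallel pair of $M/X$, with indices modulo $n$. The colour
$x'$ occurs in $(S,X,D)$, so it is active. By (\ref{clm:minimal}) applied to
$(D,X,S)$, no $x'$-slice meets $D$. The elements $s_j$ and $d_j$ are not parallel
in $M$, by (\ref{clm:minimal}), so $\{s_j,d_j\}$ has a colour $y_j$. This pair
extends to a $y_j$-slice that meets both $S$ and $D$, so $y_j \notin \{x,x'\}$.

Since $|D| = |S|$, each $x$-slice has two elements in $X$, and so it is rigid by
(\ref{clm:nonrigid}). In its matrix, all entries of column $s_j$ outside row
$d_j$ equal $y_j$. Thus $m(d_j,s_j) \neq y_j$ by (\ref{clm:matrix}). If
$y_1 = y_2$, then $d_1,d_2,s_1,s_2$ form a cross, contrary to (\ref{clm:matrix}).
So $L = \{x,x',y_1,y_2\}$.

Finally, the independent sets $(S - s_2) \cup (X - f)$ and
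$(D - d_1) \cup (X - f)$ span the same hyperplane $H$. It contains $s_1$ and
$d_2$ but neither $d_1$ nor $s_2$, so $y_1,y_2 \notin H$. Both sets are therefore
slices. The first meets $S$ and the second meets $D$, so $x,x' \notin H$. Thus
$H$ is disjoint from $L$, contradicting modularity.
\end{proof}

\section{Finding a 3-separation} \label{sec:separation}

In this section we show that the $3$-separation displayed by a core extends to
the whole matroid, and we deduce the two main theorems. We begin with
single-element extensions.

\begin{lemma} \label{lem:extend}
Let $M$ be an $L$-matroid whose quadrangles are all Fano, and suppose that
$M \del z$ is a core with quadrangle $(S,X,D)$. If $z \notin \cl(S \cup L)$, then
$z$ is parallel in $M$ to an element of $X$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:swap}(a), $z$ is parallel in $M/S$ to some $f \in X$. Since
$\sqcap(S,X) = 0$, we are done if $z \in \cl(X)$. Suppose that
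$z \notin \cl(X)$. Then $r(M) = 4$, $S = \{s\}$, and (C2) or (C3) holds. In both
cases $X$ does not span $L$; for (C3), this is because the two quadrangles have
different colours. So $X$ has a colour $t$.

The set $X' = X - f + z$ is a basis of $M$, and $(\{s\},X')$ is a Fano
quadrangle. By Lemma~\ref{lem:swap}(b), there is an element $g \in X'$ such that
$r((X' - g) \cup L) = 3$. We have $g \neq z$, since $(X - f) \cup L$ is spanning.
Write $X = \{f,g,h,h'\}$. The plane $\cl(L+z)$ contains $h$ and $h'$. It contains
no third element of $X$, since $X$ does not span $L$. In particular, $\{h,h'\}$
has colour $t$, so $t$ is not the missing colour of $(\{s\},X)$. This rules out
(C2).

So (C3) holds. The same argument applies with $d$ in place of $s$, and shows that
$z$ is parallel in $M/d$ to an element of $X \setminus \cl(L+z) = \{f,g\}$. If
this element were $f$, then $s$ and $d$ would both be on the line through $z$ and
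$f$. As $s$ and $d$ are not parallel, we would have
$f \in \cl(\{s,d\}) \subseteq \cl(L+s)$, which is false. So it is $g$, and the
plane $\cl(\{s,f,g\})$ contains $z$ and $d$.

Since $(\{s\},X)$ is Fano, this plane meets $L$ in $t$ alone. It and $\cl(L+s)$
are distinct planes containing $s$, $d$, and $t$, so $\{s,d\}$ has colour $t$.
The element $f$ is in neither $\cl(L+s)$ nor $\cl(L+z)$. Hence, in $M/f$, the
pairs $\{s,d\}$ and $\{h,h'\}$ are $t$-slices with no element spanned by $L$.
They span different lines, because $\{s,f,h\}$ does not have colour $t$ in $M$.
Therefore $(\{f\},\{s,d,h,h'\})$ is a quadrangle.

This quadrangle is Fano, so $\{s,f,h\}$ and $\{d,f,h'\}$ have the same colour, as
do $\{s,f,h'\}$ and $\{d,f,h\}$. These two colours and $t$ thus occur in both
$(\{s\},X)$ and $(\{d\},X)$, contradicting (C3).
\end{proof}

Note that if $(S,X,D)$ is a quadrangle of $M$, then any three elements of $X$
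span $L$ in $M/S$. Since $\lambda$ does not increase under taking minors,
$\lambda_M(W) \geq 2$ whenever $X \subseteq W \subseteq E$.

\begin{lemma} \label{lem:induce}
Let $M$ be an $L$-matroid whose quadrangles are all Fano, and suppose that the
$L$-minor $M/S_0 \del D_0$ is a core with quadrangle $(S,X,D)$. Then there is a
set $W$ with $X \subseteq W \subseteq E \setminus (S \cup D)$ and
$\lambda_M(W) = 2$.
\end{lemma}

\begin{proof}
We use induction on $|E|$. If the quadrangle $(S \cup S_0, X, D \cup D_0)$ of $M$
is tight, take $W = X$. Otherwise, by duality, we may assume that some
$z \in D \cup D_0$ is not spanned by $S \cup S_0 \cup L$. The quadrangle of the
core is tight, so $z \in D_0$. By Lemma~\ref{lem:extend}, $z$ is parallel in
$M/S_0$ to some $f \in X$. Hence $M/S_0 \del (D_0 - z + f)$ is a core with
quadrangle $(S, X - f + z, D)$.

Applying induction to $M \del z$ and to $M \del f$, we obtain subsets $W_1$ and
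$W_2$ of $E \setminus (S \cup D)$ with
\[ X \subseteq W_1 \subseteq E - z, \quad
   X - f + z \subseteq W_2 \subseteq E - f, \quad
   \lambda_{M \del z}(W_1) = \lambda_{M \del f}(W_2) = 2. \]
The set $S \cup S_0 \cup (X - f)$ is spanning, so deleting $z$ and $f$ does not
lower the rank. Submodularity, applied to $W_1$ and $W_2$ and to their
complements in $M \del z$ and $M \del f$, gives
\[ \lambda_M(W_1 \cup W_2) + \lambda_{M \del \{z,f\}}(W_1 \cap W_2) \leq 4. \]
The second term is at least $2$, because $X - f \subseteq W_1 \cap W_2$ spans $L$
in $M/(S \cup S_0)$. So $W = W_1 \cup W_2$ is as required.
\end{proof}

Lemmas~\ref{lem:core} and \ref{lem:induce} combine to give the following.

\begin{proposition} \label{prop:separation}
Let $M$ be an $L$-matroid whose quadrangles are all Fano. If the missing colour
of some quadrangle is active, then there are a quadrangle $(S,X,D)$ and a set $W$
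such that $X \subseteq W \subsetneq E$ and $\lambda_M(W) = 2$.
\end{proposition}

We can now prove the results stated in the introduction.

\verticaltheorem*

\begin{proof}
Suppose that (i) and (iii) fail. Then $M$ is a $3$-connected $L$-matroid. It has
a Fano quadrangle by Corollary~\ref{cor:detect}, and so it has no non-Fano
quadrangle. Let $x$ be the missing colour of a quadrangle. If $x$ is active, take
$W$ as in Proposition~\ref{prop:separation}. Then $r(W) \geq 3$. The complement
of $W$ properly contains the line $L$, so it too has rank at least three. This is
a vertical $3$-separation, a contradiction. Hence $x$ is not active, and
$M \del x$ is binary by Lemma~\ref{lem:conn}.
\end{proof}

\maintheorem*

\begin{proof}
If $M \cong U_{2,4}$ then (i) and (ii) hold, so we may assume that $M$ is an
$L$-matroid. If $M$ is neither ternary nor quaternary, then (iii) holds by
Corollary~\ref{cor:detect}. Since a triangle is uniquely representable, binary
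attachments preserve representability over each field of characteristic two
\cite{Brylawski}. So (ii) implies that $M$ is quaternary. We prove the converse
by induction on $|E(M)|$.

Let $M$ be quaternary, so that all of its quadrangles are Fano. If it has none,
then it is a sixth-root-of-unity matroid by Corollary~\ref{cor:detect}.
Otherwise, choose a quadrangle $(S,X,D)$ and a set $W$ with
$X \subseteq W \subseteq E$ and $\lambda_M(W) = 2$, so that $|W|$ is minimum.
Such a choice exists because $\lambda_M(E) = 2$. Let $x$ be the missing colour,
and let
\[ M_1 = M / (S \setminus W) \del (D \setminus W). \]
This is an $L$-minor with ground set $W \cup L$ and quadrangle
$(S \cap W, X, D \cap W)$.

Regard $M$ as a spanning set of points of a vector space $V$ over $\GF(4)$. Let
$V_1$, $V_2$, and $V'$ be the spans of $W$, $E(M) \setminus W$, and
$S \setminus W$, and let $G = V_1 \cap V_2$, which has dimension two. We have
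$V_1 + V' = V$, so $\dim V' \geq \dim V_2 - 2$. Also $V'$ and the span of $L$ are
subspaces of $V_2$ that meet trivially, so equality holds. Hence
$V = V_1 \oplus V'$ and $V_2 = G \oplus V'$. Projection onto $V_1$ along $V'$
gives a representation of $M_1$ in which $W$ is fixed and $L$ becomes four points
of $G$. In particular, $\lambda_{M_1}(U) = \lambda_M(U)$ for all $U \subseteq W$.

By Proposition~\ref{prop:separation} and the choice of $W$, the colour $x$ is not
active in $M_1$. So $M_1 \del x$ is binary by Lemma~\ref{lem:conn}. Let $T$ be
the set of three points of $G$ to which $L - x$ projects. No element of $W$ lies
in $G$, since such an element would be outside $X$ and could be removed from $W$.
Let $B$, $N$, and $M^+$ be the simple matroids represented by the sets of points
\[ W \cup T, \qquad (E(M) \setminus W) \cup T, \qquad E(M) \cup T. \]
Then $B \cong M_1 \del x$ is binary, so $T$ is modular in $B$. As
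$r(M^+) = r(B) + r(N) - 2$, it follows that $M^+ = P_T(B,N)$ (see
\cite{Brylawski} or \cite[Proposition 3.1]{GK}). Thus $M$ is obtained from $N$ by
a binary attachment.

It remains to check that induction applies to $N$. It is quaternary, and it is
smaller than $M$ because $|W| \geq 4$. The matroid $M^+$ is $3$-connected, being
simple with $M$ as a spanning restriction. A $k$-separation $(P,P')$ of $N$ with
$|P' \cap T| \geq 2$ gives a $k$-separation $(P, P' \cup W)$ of $M^+$, so $N$ is
$3$-connected. Finally, fix $f \in X$ and let $C = (S \cap W) + f$. This is a
basis of $M_1/L$, so its span is a complement of $G$ in $V_1$. Projection onto
$V_2$ along that span fixes $E(M) \setminus W$ and takes $X - f$ onto $T$. Hence
$N$ is isomorphic to $\si(M/C \del (D \cap W))$ by a map that fixes $L$, and so
$L$ is a modular line of $N$.
\end{proof}

\section{Three examples} \label{sec:examples}

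Near-regular matroids are representable over every field with at least three
elements \cite{Whittle}. So anything built from them by binary attachments is
representable over $\GF(8)$. Our first example shows that they do not suffice in
Theorem~\ref{thm:main}.

\begin{proposition}
Some $3$-connected sixth-root-of-unity matroid has a modular $4$-point line and
is not representable over $\GF(8)$.
\end{proposition}

\begin{proof}
The affine plane $\AG(2,3)$ is representable over $\GF(3)$ and $\GF(4)$ but not
over $\GF(8)$. Let $\{o,f_i,g_i\}$, for $i = 1,\ldots,4$, be its lines through a
point $o$. Each of its circuits is disjoint from some pair $\{f_i,g_i\}$. Indeed,
each of the eight lines that avoid $o$ lies in two of the sixteen transversals of
these pairs, and no transversal contains two lines, so every transversal contains
a line.

Let $\F$ be $\GF(3)$ or $\GF(4)$, and represent $\AG(2,3)$ in $\F^3$ so that
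$g_i = o - f_i$. Now take a space $\F^5$ with basis $o,f_1,\ldots,f_4$, again
with $g_i = o - f_i$. The natural map $\F^5 \to \F^3$ has a $2$-dimensional
kernel. It meets the span of $\{o\} \cup \{f_j : j \neq i\}$ in one point $y_i$,
and these four points are distinct. Let $M$ be represented by the nine vectors
$o,f_i,g_i$ in $\F^5$ together with $L = \{y_1,\ldots,y_4\}$. Then
$M/L = \AG(2,3)$.

A set $U \subseteq E$ with $\sqcap(U,L) = 1$ contains a circuit of $M/L$ that is
independent in $M$. This circuit avoids some $\{f_i,g_i\}$, so it spans $y_i$.
Thus $L$ is modular, and the colours do not depend on $\F$. Neither do
$M \del L$ and $M/L$, so $M$ is the same matroid for both fields. For
$U \subseteq E$ we have $\lambda_M(U) \geq \lambda_{M/L}(U)$, and $U$ spans $M$
if $|U| \geq 8$. As $M$ is simple, it is $3$-connected by Lemma~\ref{lem:conn}.
\end{proof}

One might hope that, in outcome (iii) of Theorem~\ref{thm:vertical}, the only
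obstacle to representability is the line itself. This is not so.

\begin{proposition} \label{prop:wild}
There is a simple, vertically $4$-connected matroid $M$ with a modular $4$-point
line $L$ such that $M \del L$ has both an $F_7$-minor and an $F_7^-$-minor.
\end{proposition}

\begin{proof}
Form a graph $G_0$ from the directed cycle $u,p,v,q,w$ by doubling every edge
except $up$ and adding the chords $pq$ and $vw$. Give gains $1$ and $-1$ to the
two edges of each parallel pair, and gain $0$ to the other three edges. The gain
of a path or cycle is the sum of the gains of its edges, negated on edges that
are traversed backwards. Each cycle has gain $0$ or $\pm 2$, except for the cycle
$Z^+$ that uses all four edges of gain $1$ and the cycle $Z^-$ that uses all four
of gain $-1$. Each path from $u$ to $v$ has gain $\pm 1$ or $\pm 3$. Label such a
path $a$ if its gain is $1$ or $-3$, label it $b$ if its gain is $-1$, and label
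it $c$ if its gain is $3$.

Obtain $G$ by adding three edges $a,b,c$ between $u$ and $v$. Call a cycle
balanced if it is a cycle of $G_0$ of gain $0$, or is $Z^+$, or consists of a
$u$--$v$ path of $G_0$ and its label. When the union of two $u$--$v$ paths of
$G_0$ contains exactly one cycle, the paths have the same label if and only if
that cycle is balanced. Also, in a theta subgraph of $G_0$ that contains $Z^+$,
the other two cycles have gain $\pm 2$. It follows that no theta subgraph of $G$
has exactly two balanced cycles.

Let $M$ be the complete lift matroid of this biased graph \cite{Zaslavsky}. Its
ground set is $E(G) + t$. The rank of a set $U$ is the rank of $U - t$ in $M(G)$,
plus one if $U$ contains $t$ or an unbalanced cycle. The matroid $M$ is simple,
and $L = \{t,a,b,c\}$ is a line. A set $U \subseteq E(G_0)$ with
$\sqcap(U,L) > 0$ contains an unbalanced cycle or a $u$--$v$ path, so it spans an
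element of $L$. Hence $L$ is modular.

Let $(U,U')$ be a partition of $E(M)$ into non-spanning sets. To bound
$\lambda_M(U)$ from below we may assume that $L \subseteq U'$. The four parallel
pairs of $G_0$ connect all the vertices, so $U$ contains one of them. Thus
neither $U$ nor $U' - t$ spans $M(G)$, and
$\lambda_M(U) = \lambda_{M(G)}(U) + 1$. This is at least $3$, because $G$
simplifies to a wheel. So $M$ is vertically $4$-connected.

Deleting $pq$ and $vw$ from $M \del L$ and contracting $up$ gives $\AG(3,2)$ with
one circuit-hyperplane relaxed. That matroid has both $F_7$ and $F_7^-$ as
minors.
\end{proof}

Kapadia \cite{Kapadia} suggested that, for $q \leq 5$, a simple, vertically
$4$-connected representable matroid $M$ with a modular $(q+1)$-point line $L$
might always be $\GF(q)$-representable unless $L - e$ is modular in $M \del e$
for some $e \in L$. Theorem~\ref{thm:vertical} confirms this for $q = 3$. It
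fails for both larger values.

\begin{proposition}
For $q \in \{4,5\}$ there are simple representable matroids $M$ of arbitrarily
large rank, with no vertical separations and with a modular $(q+1)$-point line
$L$, such that $M$ is not $\GF(q)$-representable and $L - e$ is not modular in
$M \del e$ for any $e \in L$.
\end{proposition}

\begin{proof}
For $q = 4$, let $\F = \mathbb{Q}$ and $Q = \{0,1,2\}$. For $q = 5$, let
$\F = \GF(9)$ and $Q = \{0,1,2,\theta\}$, where $\theta \notin \GF(3)$. In both
cases $R = Q \cup (Q+1)$ has $q$ elements. Take independent vectors
$t,u,v,w_1,\ldots,w_n$ over $\F$, and let $M$ be represented by
\[ w_i - w_j \ \ (i < j), \qquad
   u - w_i + \alpha t \ \ (\alpha \in \{0,1\}), \qquad
   w_i - v + \beta t \ \ (\beta \in Q), \]
together with $L = \{t\} \cup \{u - v + \gamma t : \gamma \in R\}$.

View the vectors outside $L$ as edges of a graph. If a set of them spans a
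non-zero vector in the span of $L$, then it spans $t$ or contains a $u$--$v$
path, and in either case it spans an element of $L$. So $L$ is modular. Each
$e \in L$ is the only element of $L$ on some line spanned by two elements outside
$L$, so $L - e$ is not modular in $M \del e$. The vectors that do not involve $t$
form a copy of $M(K_{n+2})$ that spans a hyperplane, and the remaining vectors
span $M$. Since $M(K_{n+2})$ is not a union of two proper flats, neither is $M$.

The vectors involving none of $w_2,\ldots,w_n$ form three coplanar lines through
$t$. In a representation of $M$ over any field, we can give the other points of
these lines coordinates $\phi(\alpha)$, $\psi(\beta)$, $\chi(\gamma)$, distinct
on each line, so that $\phi(\alpha) + \psi(\beta) = \chi(\alpha+\beta)$. Then
$\chi(\beta+1) - \chi(\beta)$ is the same non-zero element $\delta$ for all
$\beta \in Q$. For $q = 4$ we get $2\delta = \chi(2) - \chi(0) \neq 0$, and for
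$q = 5$ we get $3\delta = 0$. In neither case is the field $\GF(q)$.
\end{proof}

We have not described the non-representable matroids of outcome (iii). In view of
Proposition~\ref{prop:wild}, a first question about them is whether $M \del L$
must be binary or ternary when $M$ is vertically $5$-connected.

\end{document}
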